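# Global attraction and front position for a replicator–mutator equation with cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free boundary problem
$$
\partial_t u=\partial_x^2u+(x-m_t)\,u\,\mathbf 1_{\{x<L_t\}},\qquad \int_{L_t}^\infty u(t,x)\,dx=\varepsilon,
$$
where $m_t$ is the mean of $u$ below $L_t$, describes the distribution of fitness in an asexual population when selection is switched off for the fittest fraction $\varepsilon$. Tsimring, Levine and Kessler predicted in 1996 that a cut-off in the high-fitness tail makes the population settle into a solitary wave of finite speed. We prove that the solution converges to their wave, for every $\varepsilon\in(0,1)$ and every initial distribution for which $m_0$ is finite. We also determine $L_t$ up to $o(1)$, with no assumption on the right tail of the initial condition. In particular, if $c$ is the wave speed, then $L_t-ct$ converges if and only if the initial mean fitness is finite. The equation does not preserve the pointwise order of distribution functions, and the proof rests on a stronger order which it does preserve.

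## 1 Introduction and main results

Fix $\varepsilon\in(0,1)$. This article concerns the long-time behaviour of the free boundary problem
$$
\begin{cases}
\partial_tu=\partial_x^2u+(x-m_t)\,u\,\mathbf 1_{\{x<L_t\}}, & t>0,\ x\in\mathbb R,\\[2pt]
\int_{L_t}^\infty u(t,x)\,dx=\varepsilon, & t>0,\\[2pt]
m_t=\frac1{1-\varepsilon}\int_{-\infty}^{L_t}x\,u(t,x)\,dx, & t>0,\\[2pt]
u(t,x)\,dx\to u_0(dx) & \text{weakly as }t\to0 .
\end{cases}\tag{1.1}
$$
Here $u(t,\cdot)$ is the probability density of fitness, the second derivative models mutation, and the reaction term models selection. For a population of size $N$ one takes $\varepsilon=1/N$, so that selection does not amplify a tail containing less than one individual.

The travelling waves of (1.1) are explicit. Let $a_1<0$ be the largest zero of the Airy function $\mathrm{Ai}$. For $v>0$, let $z_v>a_1$ solve $\mathrm{Ai}'(z_v)/\mathrm{Ai}(z_v)=v/2$. For $k>0$, let $v=v(k)$ solve
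$$
\frac1k=v\int_0^\infty e^{vs/2}\,\frac{\mathrm{Ai}(z_v+s)}{\mathrm{Ai}(z_v)}\,ds. \tag{1.2}
$$
Both are uniquely defined, by Lemma 2.1 below. With $v=v(k)$, put
$$
w_k(y)=\begin{cases}kv\,e^{-vy/2}\,\mathrm{Ai}(z_v-y)/\mathrm{Ai}(z_v),&y\le0,\\ kv\,e^{-vy},&y>0,\end{cases}
\qquad W_k(y)=-\int_0^yw_k . \tag{1.3}
$$
Throughout, we write
$$
\kappa=\frac{\varepsilon}{1-\varepsilon},\qquad c=v(\kappa),\qquad \pi=(1-\varepsilon)\,w_\kappa .
$$
Then $u(t,x)=\pi(x-ct)$ solves (1.1), with $L_t=ct$.

We will work with an integrated form of (1.1). A *profile* is a bounded, non-increasing, right-continuous function $V:\mathbb R\to(-\infty,1]$ with $\int_{-\infty}^0(1-V)<\infty$ and $V(\infty)<0$. Let $L[V]=\inf\{x:V(x)\le0\}$. The positive part $V_+$ is the tail function of a probability measure on $(-\infty,L[V]]$, whose mean we call $m[V]$. Define
$$
\begin{aligned}
R[V](x)&=\int_{(x,\infty)}(y-m[V])\,(-dV_+(y))=(x-m[V])V_+(x)+\int_x^\infty V_+\\
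&=(1-V_+(x))\int_x^\infty V_++V_+(x)\int_{-\infty}^x(1-V_+).
\end{aligned}\tag{1.4}
$$
These expressions show that
$$
0\le R[V]\le (L[V]-m[V])\,V_+ . \tag{1.5}
$$
In terms of $V(t,x)=(\int_x^\infty u(t,y)\,dy-\varepsilon)/(1-\varepsilon)$, the problem (1.1) reads
$$
\partial_tV=\partial_x^2V+R[V],\qquad V(0,\cdot)=V_0:=\frac{U_0-\varepsilon}{1-\varepsilon}, \tag{1.6}
$$
where $U_0(x)=u_0((x,\infty))$. We have $V(t,\infty)=-\kappa$, $L_t=L[V(t)]$ and $m_t=m[V(t)]$.

### 1.1 Main results

Let $P_t=e^{t\partial_x^2}$. A *solution* of (1.6) is a measurable family of profiles $(V(t))_{t\ge0}$ such that $L_t$ and $m_t$ are bounded on bounded time intervals and
$$
V(t)=P_tV_0+\int_0^tP_{t-s}R[V(s)]\,ds. \tag{1.7}
$$
The corresponding solution of (1.1) is $u=-(1-\varepsilon)\partial_xV$. Our only assumption is the one that makes $m_0$ finite.

**Assumption 1.1.** The initial condition $u_0$ is a probability measure on $\mathbb R$ with $\int_{(-\infty,0)}|x|\,u_0(dx)<\infty$. Equivalently, $V_0$ is a profile.

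Our first result says that the travelling wave attracts every solution.

**Theorem 1.2.** *Let $\varepsilon\in(0,1)$, and let $u_0$ satisfy Assumption 1.1. Then (1.1) has a unique solution. As $t\to\infty$,*
$$
u(t,L_t+\cdot)\to\pi\quad\text{uniformly and in }L^1(\mathbb R),\qquad \frac{L_t}t\to c,\qquad L_t-m_t\to\frac{c^2}4-z_c .
$$

In particular, the travelling wave is unique up to translation. The right tail of $u_0$ affects neither the limiting shape nor the speed, but it does affect the position. Choose $x_0$ so large that $P_tV_0(x)\le-\kappa/2$ whenever $t\ge1$ and $x\ge x_0+c(t-1)$, and let $\zeta$ solve
$$
\dot\zeta_t=v\big(-P_tV_0(\zeta_t)\big),\qquad \zeta_1=x_0. \tag{1.8}
$$
Since $v$ is decreasing, $\dot\zeta_t\ge c$ and the solution exists for all $t\ge1$.

**Theorem 1.3.** *Under the assumptions of Theorem 1.2, $L_t-\zeta_t$ has a finite limit as $t\to\infty$. In particular:*

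1. *if $\int_0^\infty U_0<\infty$, then $L_t=ct+x_\infty+o(1)$ for some $x_\infty\in\mathbb R$;*
2. *if $\int_0^\infty U_0=\infty$, then*
$$
L_t-ct\sim\frac{|v'(\kappa)|}{(1-\varepsilon)\,c}\int_0^{ct}U_0(x)\,dx\to\infty .
$$

**Remark 1.4.** Suppose that $U_0(x)$ is of order $x^{-\nu}$ at infinity. Then $L_t-ct$ converges if $\nu>1$, has order $\log t$ if $\nu=1$, and has order $t^{1-\nu}$ if $0<\nu<1$. The reason is that individuals far ahead of the front use up part of the fraction $\varepsilon$, so the front experiences a smaller cut-off.

**Remark 1.5.** Let $\Lambda=(24\log(1/\varepsilon))^{1/3}$. By Lemma 2.1, as $\varepsilon\to0$,
$$
c=\Lambda-\frac{4|a_1|}{\Lambda}+O\Big(\frac{\log\Lambda}{\Lambda^2}\Big). \tag{1.9}
$$
The leading term is the rate of adaptation predicted in the physics literature [8, 17].

The rest of this introduction reviews earlier work, fixes notation and outlines the proof. Section 2 contains basic properties of solutions, and Section 3 the comparison principle. In Section 4 we prove that a family of approximate travelling waves is stable. In Section 5 we show that every solution approaches the wave along a sequence of times, and in Section 6 we deduce Theorems 1.2 and 1.3.

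### 1.2 Background and related work

#### 1.2.1 The replicator–mutator equation

Without a cut-off, (1.1) is the equation $\partial_tu=\partial_x^2u+(x-m_t)u$, proposed by Tsimring, Levine and Kessler [17] as a model for the evolution of RNA viruses. It was solved explicitly by Alfaro and Carles [1], following work of Biktashev [5]. They showed that solutions either accelerate forever, break down in finite time, or exist for no positive time, according to the right tail of $u_0$. They also showed that every solitary wave changes sign.

A cut-off was introduced in [17] to remove this behaviour. The wave (1.3), the matching that fixes its speed, and the $(\log N)^{1/3}$ law come from that work and its successors, such as [8]. This picture underlies the travelling wave theory of asexual evolution [10, 14]. To our knowledge, the evidence that the wave attracts solutions has been numerical or formal, and convergence has not been proved for any form of the cut-off. Alfaro and Carles point out that their explicit formulas are lost once a cut-off is present.

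There are rigorous results for related stochastic models, for example by Schweinsberg [15] and by Roberts and Schweinsberg [12]. They concern limits of large population size and do not address the deterministic problem at fixed $\varepsilon$.

#### 1.2.2 The form of the cut-off

In [17], selection is switched off where the *density* is below a threshold. In (1.1) the threshold applies to the *mass of the tail*, as in Brunet and Derrida's treatment of FKPP fronts [7]. Imposed at the leading edge, the two rules give the same waves: since $\pi(y)=c\varepsilon e^{-cy}$ for $y\ge0$, the mass threshold $\varepsilon$ corresponds to the density threshold $c\varepsilon$.

The two dynamics differ, and our theorems are about (1.1) only. With a density threshold, attraction cannot hold for all initial data, because a density that starts below the threshold solves the heat equation forever.

#### 1.2.3 Convergence to travelling waves

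For local reaction–diffusion equations, convergence to a front is classical. See Fife and McLeod [9] for the bistable case, Roquejoffre [13] for the ignition case, and Bramson [6] for the FKPP equation, where the initial tail determines the front position. For free boundaries fixed by a mass constraint, the device of passing to the tail function is used in [3, 4].

These works rely on the pointwise comparison principle, which is not available for (1.6). By (1.4), lowering $V$ to the left of $x$ *raises* $R[V](x)$: making the unfit less fit lowers the mean and benefits everyone else.

Our substitute is built from the hazard rate order [16], expressed through a $2\times2$ determinant in the manner of Karlin and McGregor [11]. We also use the idea of Fife and McLeod [9] of trading a decaying error for a bounded shift. The narrow-domain and sliding arguments are adapted from Berestycki and Nirenberg [2].

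### 1.3 Notation

We write $g_\pm=\max(\pm g,0)$ and set
$$
\beta=c/2,\qquad \bar v=v(\kappa/2),\qquad \|g\|_b=\sup_x e^{\beta(x-b)_+}|g(x)|\quad(b\in\mathbb R).
$$
The supremum norm is $\|\cdot\|_\infty$. The symbol $\mathcal H$ denotes the heat operator in whichever space variables are present, so $\mathcal H=\partial_t-\partial_x^2-\partial_y^2$ on functions of $(t,x,y)$. Constants may depend on $\varepsilon$, and $C$ may change from line to line. Solutions may start at any time $t_0$, and they have limit $-\kappa$ at $+\infty$ unless stated otherwise.

### 1.4 Outline of the proof of Theorems 1.2 and 1.3

We write $V^1\preceq V^2$ if $V^1\le V^2$ and $V^1_+/V^2_+$ is non-increasing. Thus the selected parts of the two populations are compared in the hazard rate order, and the exempt parts only pointwise. We show that (1.6) preserves $\preceq$.

Solutions need not be comparable with any translate of the wave, so we measure by how much the order fails. The central estimate, Proposition 4.2, says that a small failure decays, at the cost of a proportionally small shift. To allow for heavy tails, we prove it for waves whose parameter $k$ varies slowly in time. It gives local stability. Comparison with two solutions that start near such waves then confines any solution to a moving window of bounded width.

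Finally, among all limit points of the solution, we choose one that lies below the leftmost possible translate of the wave. If the two were different, the order between them would be strict. Moving the wave left by $s$ would then violate the order by only $o(s)$, and Proposition 4.2 would produce a better limit point. So the wave is a limit point, and local stability gives convergence.

## 2 Basic properties

Let $V$ be a solution. By (1.5), $R[V]$ is bounded on bounded time intervals. Standard estimates for the heat equation show that, for $t>0$, $V$ is locally in $W^{2,1}_p$ for every $p<\infty$, and that $V$ and $\partial_xV$ are Hölder continuous. The Hölder bounds on $[t,t+1]\times\mathbb R$ depend only on the suprema of $|V|$ and $R[V]$ over $[t-1,t+1]\times\mathbb R$.

Since $V(t)\ge P_tV_0$, the functions $1-V(t)$ are uniformly integrable at $-\infty$ on bounded time intervals. Hence $m_t$ and $R[V]$ are continuous for $t>0$. The function $V$ is continuous on $(0,\infty)\times[-\infty,\infty]$, and up to $t=0$ if $V_0$ is continuous. Also $\partial_xR[V]=(x-m_t)\,\partial_xV\,\mathbf 1_{\{x<L_t\}}$, so $u$ satisfies (1.1) in the sense of distributions.

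We often use the following form of the maximum principle. Suppose that $\Theta$ and its distributional derivative $\mathcal H\Theta$ are continuous in a backward parabolic neighbourhood of a point, and that $\Theta$ attains its minimum over this neighbourhood at that point. Then $\mathcal H\Theta\le0$ there.

### 2.1 Travelling waves

**Lemma 2.1.** *The function $v:(0,\infty)\to(0,\infty)$ is well defined and smooth, with $v'<0$. For each $k>0$, $W_k$ is a profile with $W_k(\infty)=-k$ and $m[W_k]=z_v-v^2/4$, where $v=v(k)$. The function $W_k(x-vt)$ solves the equation in (1.6), and $w_k/W_k$ is strictly increasing on $(-\infty,0)$. The expansion (1.9) holds.*

*Proof.* The Airy equation gives
$$
(\log\mathrm{Ai})''(z)=-\mathrm{Ai}(z)^{-2}\int_z^\infty\mathrm{Ai}^2<0\qquad(z>a_1).
$$
So $\mathrm{Ai}'/\mathrm{Ai}$ decreases from $+\infty$ to $-\infty$, and $z_v$ is smooth and decreasing in $v$. Moreover $\mathrm{Ai}(z_v+s)/\mathrm{Ai}(z_v)$ increases with $v$. The right-hand side of (1.2) therefore has positive derivative and runs from $0$ to $\infty$. This proves the first claim.

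Equation (1.2) says that $\int_{-\infty}^0w_k=1$. The definition of $z_v$ says that $w_k$ is $C^1$ at $0$. With $m=z_v-v^2/4$, we have
$$
w_k''+vw_k'+(y-m)w_k\mathbf 1_{\{y<0\}}=0 .
$$
Integrating over $\mathbb R$ gives $m=m[W_k]$. Integrating over $(y,\infty)$ gives $vw_k=W_k''+R[W_k]$, which is the travelling wave equation. By log-concavity,
$$
\frac{W_k(y)}{w_k(y)}=\int_0^{-y}\frac{w_k(y+s)}{w_k(y)}\,ds
$$
is strictly decreasing on $(-\infty,0)$.

As $v\to\infty$, both $z_v-a_1$ and $\mathrm{Ai}(z_v)$ have order $1/v$. The identity $\int_{\mathbb R}e^{ps}\mathrm{Ai}(s)\,ds=e^{p^3/3}$ for $p>0$ then gives
$$
\log(1/k)=v^3/24+|a_1|v/2+2\log v+O(1),
$$
and (1.9) follows by inversion. ∎

### 2.2 Existence

**Proposition 2.2.** *For every profile $V_0$, there is a solution of (1.6) on $[0,\infty)$.*

*Proof.* Let $f_n(x)=\max(-n,\min(x,n))$. Define $R_n[V]$ by the first expression in (1.4), with $y-m[V]$ replaced by $f_n(y)-\bar f_n$, where $\bar f_n=\int f_n\,(-dV_+)$. This amounts to inserting $f_n'$ in both integrals in the last expression in (1.4). Hence $0\le R_n\le R$, and $R_n$ is Lipschitz in the supremum norm.

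Since $|f_n-\bar f_n|\le2n$, the function $V+R_n[V]/(2n)$ is non-increasing and has the same limits as $V$. Picard iteration in the class of such functions therefore solves
$$
V^n(t)=e^{-2nt}P_tV_0+\int_0^te^{-2n(t-s)}P_{t-s}\big(2nV^n(s)+R_n[V^n(s)]\big)\,ds .
$$
This is equivalent to (1.7) with $R_n$ in place of $R$.

We now obtain bounds on $[0,T]$ that are uniform in $n$. Let $X$ have tail function $V^n_+(t,\cdot)$. From $V^n(t)\ge P_tV_0$ we get $\mathbb E X_-\le C$, and so $\bar f_n\ge-C$. Put $\theta=T+1-t$ and
$$
G(t)=\mathbb Ee^{\theta X}=\theta\int e^{\theta x}V^n_+(t,x)\,dx .
$$
For fixed $n$, $V^n_+$ vanishes for large $x$, uniformly on $[0,T]$. Kato's inequality $\mathcal HV^n_+\le R_n[V^n]$ gives, in the sense of distributions,
$$
G'\le\theta^2G+\mathbb E\big[(f_n(X)-X-\bar f_n)e^{\theta X}\big]\le CG+1 .
$$
Thus $G\le C$, and $V^n_+\le Ce^{-x}$ for $x\ge0$. By (1.4), $R_n[V^n]\le C\min(1,e^{-x/2})$. It follows that
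$$
P_tV_0\le V^n(t)\le P_tV_0+Ce^{-x/2}.
$$
So $L[V^n(t)]$ and $m[V^n(t)]$ are uniformly bounded. The $V^n$ are locally equicontinuous for $t>0$, and by dominated convergence any subsequential limit is a solution. ∎

### 2.3 Estimates behind the front

**Lemma 2.3.** *Let $0\le\dot\xi\le\bar v$, and let $V$ be a solution with $V(t,\xi_t-B)\ge1/2$ for $t\in[t_0,T)$, where $B\ge0$. Put $M=\int_{-\infty}^{\xi_{t_0}}(1-V(t_0))$. Then for $t\in[t_0,T)$ and $b\ge0$,*
$$
\int_{-\infty}^{\xi_t-b}(1-V(t))\le C(B)\big(e^{-b}+(1+M)e^{-(t-t_0)}\big).
$$

*Proof.* Let $F=1-V$, $\mu=\bar v+2$, $B'=B+2\mu$ and $s=t-t_0$. For $x\le\xi_t-B'$, the last expression in (1.4) gives $R[V]\ge\mu F$, so $\mathcal HF\le-\mu F$. By the maximum principle, in this region
$$
F(t,x)\le e^{x-\xi_t+B'}+e^{-\mu s}P_sF(t_0)(x).
$$
Now integrate, using $F\le1+\kappa$ and $\int_{-\infty}^{\xi_t}P_sF(t_0)\le M+(1+\kappa)(\bar vs+\sqrt{2s})$. ∎

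If a profile satisfies $b-H\le m[V]\le L[V]\le b+H$, then Markov's inequality gives
$$
V(b-3H)\ge1/2. \tag{2.1}
$$

**Lemma 2.4.** *Suppose that $b-H\le m_s\le L_s\le b+H$ for $s\in[t-1,t]$. Then $V(t,L_t-\delta)\ge\lambda\delta$ for all $\delta\in(0,1]$, where $\lambda=\lambda(H)>0$.*

*Proof.* The function $g=-\partial_xV\ge0$ satisfies $\mathcal Hg\ge-C(H)g$ on $|x-b|<3H+2$. By (2.1), it has mass at least $1/2$ in $[b-3H,b+H]$ at time $t-1/2$. Comparison with the Dirichlet heat kernel gives $g(t,x)\ge\lambda$ for $|x-b|\le H+1$. ∎

## 3 A comparison principle

For profiles $V^1,V^2$, define
$$
E(y)=V^2(y)-V^1(y),\qquad D(x,y)=V^1_+(x)V^2_+(y)-V^2_+(x)V^1_+(y).
$$
We allow $x=-\infty$, where $V^i=1$ and $R[V^i]=0$. We abbreviate $L^i=L[V^i]$, $m^i=m[V^i]$ and $R^i=R[V^i]$.

**Definition 3.1.** We write $V^1\preceq V^2$ if $E\ge0$ on $\mathbb R$ and $D(x,y)\ge0$ for all $x\le y$.

Equivalently, $V^1\le V^2$ and $V^1_+/V^2$ is non-increasing on $\{V^2>0\}$. This relation is transitive and is preserved by pointwise limits.

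We first record two facts about points where a profile is not positive. If $x\le y$ and $D(x,y)<0$, then $V^1(y)>0$, and
$$
E(y)\le D(x,y)\qquad\text{if in addition } x=-\infty\text{ or }V^2(y)\le0 . \tag{3.1}
$$
Also, by (1.5),
$$
R^2(y)-R^1(y)\ge-(L^1-m^1)\,E(y)_-\qquad\text{if }\min(V^1(y),V^2(y))\le0. \tag{3.2}
$$

Now suppose that $-\infty\le x<y$ and that both profiles are positive at $y$. Put
$$
S(x,y)=R^1(x)V^2(y)+V^1(x)R^2(y)-R^2(x)V^1(y)-V^2(x)R^1(y).
$$
For two solutions, $\mathcal HD=S$ near such a point when $x$ is finite, and $\mathcal HE(y)=S(-\infty,y)$. The next identity shows that $S$ has a favourable sign at a minimum of $D$.

**Lemma 3.2.** *Let $V^1,V^2$ be continuous profiles that are positive at $y$, and let $-\infty\le x<y$. With $\theta=1-V^1(y)/V^1(x)$,*
$$
\begin{aligned}
S(x,y)={}&(2y-m^1-m^2)D(x,y)+\int_x^y\big(D(z,y)-D(x,y)\big)\,dz\\
&+\int_y^\infty\Big(\theta D(x,z)+\frac{V^1_+(z)}{V^1(x)}D(x,y)\Big)\,dz .
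\end{aligned}\tag{3.3}
$$
*If $Z\ge0$ and $D(x',y')\ge-Z$ for all $x'\le y'$, then the last integral is at least $-(L^1-y)Z$.*

*Proof.* For finite $x$, the second expression in (1.4) gives
$$
S=(x+y-m^1-m^2)D(x,y)+\int_x^\infty D(z,y)\,dz+\int_y^\infty D(x,z)\,dz .
$$
Split the first integral at $y$ and use the antisymmetry of $D$. This gives (3.3) with $D(x,z)-D(y,z)$ as the last integrand. The two integrands agree because
$$
V^1(x)D(y,z)-V^1(y)D(x,z)+V^1_+(z)D(x,y)=0 ,
$$
the left-hand side being a determinant with two equal rows.

The first integral in (3.3) is a linear combination of the integrals $\int_x^y(V^i(z)-V^i(x))\,dz$. By monotone convergence we may therefore let $x\to-\infty$.

For $y\le z<L^1$, the last integrand is at least $-Z$, since $V^1(z)/V^1(x)\le1-\theta$. For $z\ge L^1$ it is non-negative. ∎

**Proposition 3.3 (Comparison and uniqueness).** *Let $V^1,V^2$ be solutions of (1.6).*

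1. *If $V^1_0$ and $V^2_0$ are continuous and $V^1_0\preceq V^2_0$, then $V^1(t)\preceq V^2(t)$ for all $t$.*
2. *If $V^1_0=V^2_0$, then $V^1=V^2$.*

*Proof.* Fix $T$, and let $H$ bound $|L^i_t|$ and $|m^i_t|$ on $[0,T]$. Put $Z(t)=\max(\sup E_-,\sup_{x\le y}D_-)$. We claim that if both profiles are continuous at time $t_0$, then
$$
Z(t)\le Z(t_0)\,e^{(4H+1)(t-t_0)}\qquad(t_0\le t\le T). \tag{3.4}
$$
Let $\eta(t)=\eta_0e^{(4H+1)(t-t_0)}$ with $\eta_0>Z(t_0)$, and suppose there is a first time at which $Z=\eta$. The functions $E$ and $D$ are continuous up to infinite values of the space variables, and $E(t,\pm\infty)$ does not depend on $t$. By (3.1), one of the following then holds:

- $E(y)=-\eta$ at a finite $y$;
- $D(x,y)=-\eta$ at finite $x<y$, with both profiles positive at $y$.

If both profiles are positive at $y$, Lemma 3.2 (with $x=-\infty$ in the first case) gives
$$
S\ge-(y+L^1-m^1-m^2)\eta\ge-4H\eta .
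$$
Otherwise (3.2) gives $\mathcal HE\ge-2H\eta$. So $\mathcal H(E+\eta)$ or $\mathcal H(D+\eta)$ is positive at the minimum, which is impossible. This proves (3.4).

Part 1 is the case $t_0=0$. For part 2, (1.7) gives $Z(t_0)\le Ct_0$. Letting $t_0\to0$ shows that $V^1\le V^2$, and symmetry gives equality. ∎

## 4 Stability of approximate travelling waves

### 4.1 Approximate travelling waves

Let $Q_0$ be non-increasing, with $Q_0(\infty)=-\kappa$ and $\omega:=Q_0(-\infty)+\kappa\le\kappa/2$. Put $Q(t,x)=P_tQ_0(x)$. Later, $Q_0$ will be the far right tail of $V_0$. Constants in this section do not depend on $Q_0$, nor on the starting time and path introduced next.

A *reference path* is a solution, on some $[t_0,\infty)$ with $t_0\ge1$, of
$$
\dot\xi_t=v(k_t),\qquad k_t=-Q(t,\xi_t)\in[\kappa/2,\kappa].
$$
Thus $c\le\dot\xi\le\bar v$ and $k_t\to\kappa$. Since $v(-Q(t,x))$ is non-increasing in $x$, the distance between two reference paths is non-increasing in time.

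Fix a smooth non-decreasing function $\chi$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For $|a|\le1$, define
$$
A^a(t,x)=W_{k_t}(x-\xi_t-a)+\chi(x-\xi_t)\big(Q(t,x)+k_t\big).
$$
The second term is non-positive and non-increasing in $x$. So $A^a(t)$ is a continuous profile with limit $-\kappa$, and it has the same positive part as the first term. Moreover,
$$
\|A^0(t)-W_\kappa(\cdot-\xi_t)\|_\infty\le C(\kappa-k_t). \tag{4.1}
$$
The error made by $A^a$ in (1.6) is controlled by
$$
\rho(t)=t^{-1/2}\int e^{-(\xi_t-z)^2/(16t)}\,|dQ_0|(z).
$$

**Lemma 4.1.**

1. *If $a(t)$ is $C^1$ with $|a|\le1$, then $A=A^{a(t)}$ satisfies*
$$
\mathcal HA=R[A]+\dot a\,w_{k_t}(x-\xi_t-a)+f,
$$
*where $f$ is continuous and $\|f(t)\|_{\xi_t}\le C\rho(t)$.*
2. *We have $\int_{t_0}^\infty\rho\le C\omega$.*
3. *Fix $Q_0$ and $B$. If reference paths $\xi^n$ start at times $t_n\to\infty$ and satisfy $\xi^n_t\ge ct-B$, then the corresponding integrals $\int_{t_n}^\infty\rho^n$ tend to $0$.*

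*Proof.* By Lemma 2.1 and $\mathcal HQ=0$,
$$
f=\dot k_t\,(\partial_kW_k+\chi)-(\dot\xi\chi'+\chi'')(Q+k_t)-2\chi'\partial_xQ .
$$
For $k\in[\kappa/2,\kappa]$, (1.3) shows that $\partial_kW_k$ is bounded and that $|\partial_kW_k(y)+1|\le Ce^{-\beta y}$ for $y\ge0$. For $t\ge1$ and $|x-\xi_t|\le3$, Gaussian bounds give $|\partial_xQ|+|\partial_x^2Q|\le C\rho(t)$. Hence $|\dot k_t|\le C\rho(t)$, and $|Q+k_t|\le C\rho(t)$ for these $x$. This proves part 1.

For each $z$ there is $s\ge t_0$ with $|\xi_t-z|\ge c|t-s|$ for all $t\ge t_0$. Also
$$
\int_0^\infty t^{-1/2}e^{-c^2(t-s)^2/(16t)}\,dt
$$
is finite and does not depend on $s\ge0$. This proves part 2. Part 3 follows by dominated convergence in $z$. ∎

### 4.2 A one-sided estimate

For $b\in\mathbb R$, we measure the failure of $V^1\preceq V^2$ by
$$
d_b(V^1,V^2)=\max\Big(\|E_-\|_b,\ \sup_{x\le y}D(x,y)_-\Big)\le2\|V^2-V^1\|_b .
$$
We will consider solutions that satisfy
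$$
\xi_t-H\le m_t\le L_t\le\xi_t+H. \tag{4.2}
$$

**Proposition 4.2.** *For every $H\ge1$ there are $K<\infty$ and $r_1\in(0,1/K]$ with the following property. Let $\xi$ be a reference path and $V$ a solution, both starting at $t_0$. Suppose that $V(t_0)$ is continuous, that (4.2) holds on $[t_0,T)$, where $T\le\infty$, and that*
$$
d_{\xi_{t_0}}\big(V(t_0),A^0(t_0)\big)+\int_{t_0}^\infty\rho<r\le r_1 .
$$
*Then there is a non-decreasing function $a:[t_0,\infty)\to[0,Kr]$ such that*
$$
d_{\xi_t}\big(V(t),A^{a(t)}(t)\big)\le Kr\qquad(t_0\le t<T),
$$
*and the left-hand side tends to $0$ as $t\to\infty$ if $T=\infty$. The same holds with the pairs $(V,A^0)$ and $(V,A^{a(t)})$ replaced by $(A^0,V)$ and $(A^{-a(t)},V)$.*

*Proof.* Increase $H$ so that every $A^a$ also satisfies (4.2). We treat $(V^1,V^2)=(V,A^{a(t)})$ and $(V^1,V^2)=(A^{-a(t)},V)$ together. Write $W$ and $w$ for the translates of $W_{k_t}$ and $w_{k_t}$ that occur in $A^{\pm a(t)}$.

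**Step 1: The barriers.** Let $\eta$ and $a$ solve
$$
\dot\eta=\big(K_1\mathbf 1_{\{t\le t_0+1\}}-\beta^2\big)\eta+K_1\rho,\qquad \dot a=K_2\eta,\qquad \eta(t_0)=r,\quad a(t_0)=0 .
$$
Then $\eta+a\le C(K_1,K_2)\,r$ and $\eta(t)\to0$. We will choose $\delta\in(0,1]$, $K_1$, $K_2$ and $r_1$, in that order. The constant $C_0$ below depends only on $H$ and $\varepsilon$. We always take $r_1$ small enough that $\eta,a\le1$.

Let $\varphi$ be smooth and non-increasing, with $\varphi(s)=1$ for $s\le H$ and $\varphi(s)=e^{-\beta(s-H)}$ for $s\ge H+1$. Let $\psi:[0,\infty)\to[0,1/2]$ be smooth, with $\psi(s)=\frac12-\frac{s^2}{4\delta^2}$ for $s\le\delta$ and $\psi(s)=0$ for $s\ge2\delta$. In particular $\int\psi\le1$. It suffices to show that
$$
\Theta_0(t,y)=E+\eta\,\varphi(y-\xi_t),\qquad \Theta_1(t,x,y)=D+\eta\,\big(1+\psi(y-x)\big)\quad(x\le y)
$$
remain non-negative. Both are positive at time $t_0$.

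For either ordering of the pair, Lemma 4.1 gives
$$
\mathcal HE\ge R^2-R^1+K_2\eta\,w-C_0\rho\,\varphi .
$$
At finite $x<y$ with both profiles positive at $y$, it gives
$$
\mathcal HD\ge S+K_2\eta\,I-C_0\rho,\qquad I:=V(x)w(y)-w(x)V(y).
$$
We take $K_1\ge C_0$, so that the term $K_1\rho$ in $\dot\eta$ absorbs the errors involving $\rho$.

For $y\ge\xi_t+H+1$ we have $R^1=R^2=0$. Since $\beta\dot\xi-\beta^2\ge\beta^2$, it follows that $\mathcal H\Theta_0\ge0$ there. As $\Theta_0$ is bounded, it stays non-negative on this half-line as long as it does so at the endpoint.

Suppose, then, that $t$ is the first time at which $\Theta_1$ has a zero, or $\Theta_0$ has a zero with $y\le\xi_t+H+1$. If there is any such zero, a first time exists by continuity and compactness, where we allow $x=-\infty$. By (3.1), one of the following holds:

- (a) $\Theta_0(t,y)=0$ for some finite $y\le\xi_t+H+1$;
- (b) $\Theta_1(t,x,y)=0$ for some finite $x<y$, with both profiles positive at $y$.

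We will show that $\mathcal H\Theta_0$, respectively $\mathcal H\Theta_1$, is positive at this point. This contradicts the maximum principle.

**Step 2: The selection term.** Let $(x,y)$ be a zero of $\Theta_1$ at time $t$, possibly with $x=-\infty$, such that both profiles are positive at $y$. Then $D\ge-\frac32\eta$ on all ordered pairs, $D(x,y)\le-\eta$, and
$$
D(z,y)-D(x,y)\ge-\eta\,\psi(y-z)\qquad(x\le z\le y).
$$
By Lemma 3.2 and (4.2),
$$
\begin{aligned}
S(x,y)&\ge(m^1+m^2-2y)\,|D(x,y)|-\eta-\tfrac32(L^1-y)\eta\\
&\ge\Big(\tfrac12(\xi_t-y)_+-9H\Big)\eta .
\end{aligned}\tag{4.3}
$$

**Step 3: Case (a).** If both profiles are positive at $y$, then $\varphi=1$ there and $(-\infty,y)$ is a zero of $\Theta_1$. So (4.3) bounds $R^2(y)-R^1(y)$ from below. If not, then $y\ge\xi_t-H$, and the same bound follows from (3.2). Thus
$$
\mathcal H\Theta_0\ge\eta\Big(\tfrac12(\xi_t-y)_+-C_0+K_2\,w(y)\Big).
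$$
The function $w$ has a positive lower bound on $[\xi_t-2C_0-2,\ \xi_t+H+1]$, uniformly in $k_t$ and $a$. So the right-hand side is positive if $K_2$ is large.

**Step 4: Case (b).** Write
$$
I=V(x)\,j+\frac{w(x)}{W(x)}\,J,\qquad j=w(y)-\frac{w(x)}{W(x)}W(y),\qquad J=V(x)W(y)-W(x)V(y).
$$
Lemma 2.1 gives $j\ge0$. If $V^2=V$, then $J=-D>0$. If $V^1=V$, then $J=D\ge-\frac32\eta$. In that case $\Theta_0\ge0$ also gives $V(y)\le W(x)+\eta$, so $J\ge-W(x)(W(x)+\eta)$. Using the first bound when $W(x)\ge\sqrt\eta$ and the second otherwise, we get $J/W(x)\ge-2\sqrt\eta$.

Since $w$ is bounded, taking $r_1$ small ensures that $K_2I\ge K_2V(x)j-1$. Together with (4.3), this gives
$$
\mathcal H\Theta_1\ge\eta\Big(\tfrac12(\xi_t-y)_+-C_0+K_1\mathbf 1_{\{t\le t_0+1\}}-2\psi''(y-x)+K_2V(x)j\Big).
$$
Choose $\delta$ with $\delta^{-2}>C_0$. Put $C_1=C_0+1+2\|\psi''\|_\infty$, and take $K_1\ge C_1$. The right-hand side is then positive if $y-x\le\delta$, or $t\le t_0+1$, or $y\le\xi_t-2C_1$.

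In the remaining case $x<L_t-\delta$ and $t>t_0+1$. Lemma 2.4, with $H+\bar v$ in place of $H$, gives $V(x)\ge\lambda\delta$. Moreover,
$$
j\ge w(y)-\frac{w(y-\delta)}{W(y-\delta)}\,W(y).
$$
By Lemma 2.1, this lower bound is continuous and positive on the closed interval from $\xi_t-2C_1$ to the zero of $W$. By compactness it is bounded away from $0$, uniformly in $k_t\in[\kappa/2,\kappa]$ and $a\le1$. Hence $\mathcal H\Theta_1>0$ if $K_2$ is large. ∎

### 4.3 Local stability

**Proposition 4.3.** *For every $M$ there are $H,K'<\infty$ and $r_2>0$ with the following property. Suppose that $V(t_0)$ is continuous and*
$$
\int_{-\infty}^{\xi_{t_0}}(1-V(t_0))\le M,\qquad \|V(t_0)-A^0(t_0)\|_{\xi_{t_0}}+\int_{t_0}^\infty\rho<r\le r_2 .
$$
*Then (4.2) holds and $\|V(t)-A^0(t)\|_\infty\le K'r$ for all $t\ge t_0$. Moreover, $d_{\xi_t}(V(t),A^{a(t)}(t))\to0$ for some non-decreasing function $a$ with values in $[0,1]$.*

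*Proof.* Choose $\alpha>0$ and $B$ such that $\|V(t)-A^0(t)\|_\infty\le\alpha$ implies $|L_t-\xi_t|\le1$ and $V(t,\xi_t-B)\ge1/2$. Take $r_2<\alpha$, and let $T\le\infty$ be the first time at which this norm equals $\alpha$.

Since $m_t=L_t-\int_{-\infty}^{L_t}(1-V(t))$, Lemma 2.3 gives (4.2) on $[t_0,T)$, with $H$ depending only on $M$. Apply both versions of Proposition 4.2, with $2r$ in place of $r$. As $\|A^a-A^0\|_\infty\le C|a|$, we get $\|V(t)-A^0(t)\|_\infty\le K'r$ on $[t_0,T)$. If $K'r_2<\alpha$, this forces $T=\infty$, and all the claims follow. ∎

## 5 Convergence along a sequence of times

From now on, $V$ is the solution with an arbitrary initial condition satisfying Assumption 1.1. Let
$$
M=1+\sup_{k\in[\kappa/2,\kappa]}\int_{-\infty}^0(1-W_k),\qquad Q_0(x)=V_0(\max(x,x_1)).
$$
By Lemma 4.1, we can fix $x_1$ so large that $\omega\le\kappa/2$ and $\int\rho<r_2(M)/2$ for every reference path.

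The functions $V_0-Q_0$ and $R[V(s)]$, $s\le1$, are non-negative and bounded, and they vanish for large $x$. So (1.7) gives
$$
V\ge Q,\qquad V(1,x)-Q(1,x)\le Ce^{-cx}. \tag{5.1}
$$

### 5.1 The front position up to a bounded error

**Proposition 5.1.** *There are a reference path $\xi$ on $[1,\infty)$ and constants $H,C$ such that, for all $t\ge1$, (4.2) holds and*
$$
\int_{-\infty}^{\xi_t-b}(1-V(t))\le C(e^{-b}+e^{-t})\qquad(b\ge0), \tag{5.2}
$$
$$
0\le V(t,x)-Q(t,x)\le Ce^{-c(x-\xi_t)}\qquad(x\in\mathbb R). \tag{5.3}
$$
*Moreover, $V(t)\preceq\overline V(t)$ for a solution $\overline V$ that satisfies the conclusions of Proposition 4.3 with this path.*

*Proof.* Let $n$ be large. We construct two solutions starting at time $1$, one above $V$ and one below.

First take the reference path with $\xi_1=n$, and write $A=A^0(1)$. Define
$$
\overline V(1,x)=\begin{cases}\min\big(1,A(x)/A(L_1)\big),&x\le n,\\ \max\big(A(x),V(1,x)\big),&x>n.\end{cases}
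$$
This is a continuous profile lying above $V(1)$, and it equals $1$ wherever $V(1)$ is positive. Hence $V(1)\preceq\overline V(1)$. Since $A\ge Q(1)$ on $[n,\infty)$, (5.1) gives
$$
\|\overline V(1)-A\|_n\le A(L_1)^{-1}-1+Ce^{-cn}\to0\qquad(n\to\infty).
$$

Next take the reference path with $\underline\xi_1=-n$, and let $\underline A$ be the corresponding $A^0(1)$. Define
$$
\underline V(1,x)=\begin{cases}\underline A(x)\,V(1,x),&x\le-n,\\ \min\big(\underline A(x),V(1,x)\big),&x>-n.\end{cases}
$$
This continuous profile lies below $V(1)$ and has positive part $\underline A_+V_+(1)$. Hence $\underline V(1)\preceq V(1)$. It equals $\underline A$ on $[-n,L_1]$. For $x>L_1$ we have $\underline A-V(1)\le\underline A-Q(1)\le\kappa e^{-c(x+n)}$. Therefore
$$
\|\underline V(1)-\underline A\|_{-n}\le1-V(1,-n)+\kappa e^{-\beta(L_1+n)}\to0 .
$$

For large $n$, both profiles also satisfy the integral condition of Proposition 4.3 with our $M$. Fix $n$ so that the proposition applies to both. By Proposition 3.3, $\underline V(t)\preceq V(t)\preceq\overline V(t)$ for $t\ge1$. The functionals $L$ and $m$ are monotone, and $0\le\xi_t-\underline\xi_t\le2n$. So $V$ satisfies (4.2) for some $H$.

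Now (5.2) follows from (2.1) and Lemma 2.3. On $x>\xi_t+H$, the bounded function $V-Q$ solves the heat equation, while $e^{-c(x-\xi_t)}$ is a supersolution because $\dot\xi\ge c$. With (5.1), this gives (5.3). ∎

### 5.2 A sliding argument

In this subsection we write $W=W_\kappa$ and $w=w_\kappa$.

**Lemma 5.2.** *Let $Y$ be a solution defined for all $t\in\mathbb R$, with $Y(t)\preceq W(\cdot-ct)$ for all $t$. Then either $Y(0)=W$, or*
$$
d_{-s}\big(Y(0),W(\cdot+s)\big)=o(s)\qquad\text{as }s\downarrow0 .
$$

*Proof.* Define $E$ and $D$ for the pair $(Y(t),W(\cdot-ct))$. Both are non-negative, and $\mathcal HE=0$ on $\{y>ct\}$.

Suppose first that $E(0,0)=0$. Then $\partial_yE(0,0)=0$, so $Y(0,y)/W(y)\to1$ as $y\uparrow0$. The ratio $Y_+(0,\cdot)/W$ is monotone on $(-\infty,0)$ and tends to $1$ at both ends. So $Y(0)=W$ on that half-line. The strong maximum principle and Hopf's lemma give $E(0,\cdot)=0$ on $(0,\infty)$ as well.

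Suppose now that $E(0,0)>0$, so that $\ell:=L[Y(0)]<0$. We claim that
$$
E(0,y)>0\quad(y\in\mathbb R),\qquad D(0,x,y)>0\quad(-\infty\le x<y\le\ell). \tag{5.4}
$$
The first inequality holds for $y>0$ by the strong maximum principle, and it is clear for $\ell\le y\le0$. For $y<\ell$ it is the case $x=-\infty$ of the second.

The second inequality is clear for $y=\ell$. If $D(0,x,y)=0$ with $y<\ell$, then in Lemma 3.2 we have $\theta=1-W(y)/W(x)>0$, and so
$$
S(x,y)\ge\theta\,Y(0,x)\int_\ell^0W(z)\,dz>0 .
$$
This is impossible at a minimum of $D$, or of $E$ if $x=-\infty$. Thus (5.4) holds.

Let $E_s$ and $D_s$ correspond to the pair $(Y(0),W(\cdot+s))$, where $0<s<|\ell|$. We have
$$
E_s(y)=E(0,y)-\int_y^{y+s}w .
$$
By (5.4), $E_s\ge0$ on any given compact set when $s$ is small. Since $e^{\beta y_+}w(y)\to0$ as $|y|\to\infty$, it follows that $\|(E_s)_-\|_{-s}=o(s)$.

For $y\ge\ell$ we have $D_s\ge0$. On the compact set $\{-\infty\le x\le y\le\ell\}$,
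$$
D_s(x,y)=D(0,x,y)-s\big(Y(0,x)w(y)-w(x)Y(0,y)\big)+O(s^2)
$$
uniformly. The bracket is continuous on this set and vanishes on the diagonal. Outside any neighbourhood of the diagonal, $D(0,\cdot,\cdot)$ is bounded away from $0$ by (5.4). Hence $\sup(D_s)_-=o(s)$. ∎

**Proposition 5.3.** *There are $a_*\in\mathbb R$ and $t_n\to\infty$ such that $V(t_n,\xi_{t_n}+a_*+\cdot)\to W$ locally uniformly.*

*Proof.* By (4.2), $R[V]\le2H$ for $t\ge1$. So the functions $(t,x)\mapsto V(\tau+t,\xi_\tau+x)$ are equicontinuous as $\tau\to\infty$. Let $\Omega$ be their set of limit points for locally uniform convergence on $\mathbb R^2$. It is non-empty and compact.

Since $\xi_{\tau+t}-\xi_\tau\to ct$, the set $\Omega$ is invariant under $Y\mapsto Y(\tau+\cdot,c\tau+\cdot)$. By (4.2) and (5.2), we can pass to the limit in $m[V]$, in $R[V]$ and in (1.7). Together with (5.3), this shows that each $Y\in\Omega$ is a solution for all $t\in\mathbb R$, with $Y(t,\infty)=-\kappa$ and
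$$
ct-H\le m[Y(t)]\le L[Y(t)]\le ct+H .
$$

Consider the set
$$
\mathcal A=\{a\in\mathbb R:\ \text{some }Y\in\Omega\text{ satisfies }Y(t)\preceq W(\cdot-ct-a)\text{ for all }t\}.
$$
It is closed, and bounded below by $-H$. To see that it is non-empty, take limits of $V$ and $\overline V$ along a common sequence. Proposition 4.3 and (4.1) show that the limit of $\overline V$ lies below a translate of the wave in the order $\preceq$, and this order is transitive.

Let $a_*=\min\mathcal A$, and let $Y\in\Omega$ be a corresponding solution. Suppose that $Y(0)\ne W(\cdot-a_*)$. We apply Proposition 4.2 to $Y$, with $Q_0\equiv-\kappa$ and the reference path $ct+a_*-s$. In this case $\rho=0$, the functions $A^a$ are exact travelling waves, and the origin of time is irrelevant. The constants are uniform in $s\in(0,1]$, and by Lemma 5.2 we may take $r=o(s)$.

For small $s$, we obtain a non-decreasing function $a(t)$ with $a(\infty)<s$ such that
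$$
d_{ct+a_*-s}\big(Y(t),\,W(\cdot-ct-a_*+s-a(t))\big)\to0 .
$$
Any limit point of $Y(\tau+\cdot,c\tau+\cdot)$ as $\tau\to\infty$ belongs to $\Omega$. It follows that $a_*-s+a(\infty)\in\mathcal A$, which contradicts the minimality of $a_*$. Hence $Y(0)=W(\cdot-a_*)$, as required. ∎

## 6 Proof of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* Existence and uniqueness are Propositions 2.2 and 3.3. Take $t_n$ and $a_*$ from Proposition 5.3. Let $\xi^n$ be the reference path with $\xi^n_{t_n}=\xi_{t_n}+a_*$, and let $A^0_n$, $k^n_t$ and $\rho^n$ be the associated quantities.

We have $|\xi^n_t-\xi_t|\le|a_*|$ for $t\ge t_n$. Hence $\sup_{t\ge t_n}(\kappa-k^n_t)\to0$, and $\int_{t_n}^\infty\rho^n\to0$ by Lemma 4.1. We claim that also
$$
\|V(t_n)-A^0_n(t_n)\|_{\xi^n_{t_n}}\to0 .
$$
Fix $b\ge3$. On $x\le\xi^n_{t_n}+b$, the difference tends to $0$ uniformly, by Proposition 5.3, monotonicity and (4.1). On $x\ge\xi^n_{t_n}+b$, both functions are within $Ce^{-c(x-\xi^n_{t_n})}$ of $Q(t_n,x)$, by (5.3) and (1.3). This region contributes at most $Ce^{-\beta b}$ to the norm, which proves the claim.

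By (5.2), Proposition 4.3 applies from time $t_n$, with $M$ independent of $n$ and with $r=r_n\to0$. Using (4.1), we conclude that
$$
\sup_{t\ge t_n}\|V(t)-W_\kappa(\cdot-\xi^n_t)\|_\infty\to0\qquad(n\to\infty).
$$
As $W_\kappa$ is strictly decreasing and vanishes at $0$, this implies
$$
\sup_{t\ge t_n}|L_t-\xi^n_t|\to0\qquad(n\to\infty). \tag{6.1}
$$
Hence $V(t,L_t+\cdot)\to W_\kappa$ uniformly, and $L_t/t\to c$.

The derivatives $\partial_xV(t,\cdot)$ are uniformly Hölder continuous for $t\ge2$, so they also converge uniformly. This gives $u(t,L_t+\cdot)\to\pi$ uniformly, and in $L^1$ by Scheffé's lemma. Finally, by (5.2) and Lemma 2.1,
$$
L_t-m_t=\int_{-\infty}^{L_t}(1-V(t))\to\int_{-\infty}^0(1-W_\kappa)=\frac{c^2}4-z_c .\qquad∎
$$

*Proof of Theorem 1.3.* The function $V_0-Q_0$ is bounded and vanishes beyond $x_1$, so
$$
0\le P_tV_0(x)-Q(t,x)\le Ce^{-\beta x+\beta^2t}.
$$
Since $\zeta_t\ge ct-C$, it follows that $\dot\zeta_t=v(-Q(t,\zeta_t))+O(e^{-\beta^2t})$. As $v(-Q(t,\cdot))$ is non-increasing, for each $n$ we have
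$$
\frac d{dt}|\zeta_t-\xi^n_t|\le Ce^{-\beta^2t}\qquad\text{for almost every }t\ge t_n .
$$
Thus $|\zeta_t-\xi^n_t|$ has a finite limit, and by continuity so does $\zeta_t-\xi^n_t$. By (6.1), $L_t-\zeta_t$ is Cauchy as $t\to\infty$. This proves the first statement.

Let $q(t)=P_tU_0(\zeta_t)$. Then $q(t)\to0$ and $-P_tV_0(\zeta_t)=\kappa-q(t)/(1-\varepsilon)$, so
$$
\dot\zeta_t-c=(1+o(1))\,\frac{|v'(\kappa)|}{1-\varepsilon}\,q(t).
$$
In particular $\zeta_t/t\to c$. For $\delta\in(0,c)$, a Gaussian tail bound gives $\delta'>0$ such that, for large $t$,
$$
U_0((c+\delta)t)-e^{-\delta't}\le q(t)\le U_0((c-\delta)t)+e^{-\delta't}.
$$
If $\int_0^\infty U_0<\infty$, then $q$ is integrable and $\zeta_t-ct$ converges. This proves part 1. In general, integration gives
$$
\frac1{c+\delta}\int_0^{ct}U_0-C_\delta\le\int_1^tq\le\frac1{c-\delta}\int_0^{ct}U_0+C_\delta .
$$
If $\int_0^\infty U_0=\infty$, then, as $\delta$ is arbitrary, $\int_1^tq\sim c^{-1}\int_0^{ct}U_0$. This proves part 2. ∎
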